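# Short proofs of automorphic growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott, Evetts and Levine proved that Thompson's groups $T$ and $V$ have exponential automorphic growth. We give a one-page proof, valid for every finitely generated group containing $T$. It exhibits words of length $2n+1$ in the standard generators of $T$ that have at least $2^{n/2}$ different orders. We also give short proofs of their theorems on virtually abelian groups and free groups, each in a stronger form.

## 1. Introduction

Let $G$ be a group with a finite generating set. Its *automorphic growth* $\alpha_G(n)$ is the number of $\operatorname{Aut}(G)$-orbits that meet the ball of radius $n$. Write $f\preccurlyeq g$ if $f(n)\le\lambda g(\lambda n+\lambda)+\lambda$ for some positive integer $\lambda$ and all $n$. Write $f\sim g$ if $f\preccurlyeq g\preccurlyeq f$. Up to $\sim$, the function $\alpha_G$ is independent of the generating set. It is bounded above by the conjugacy growth and the volume growth, so it is at most exponential.

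### Previous results

Elliott, Evetts and Levine [EEL, Theorems 1.1–1.5] proved the following.

1. For $1\le j\le m$, some virtually abelian group of rank $m$ has $\alpha_G\sim n^j$.
2. Suppose $G$ has a finite-index normal subgroup $A\cong\mathbb Z^m$. Then $\alpha_G$ is constant if $m=0$ and linear if $m=1$. If $m=2$, it is linear when $G$ acts on $A$ by $\pm I$, and quadratic otherwise.
3. The Heisenberg group has quadratic automorphic growth.
4. Non-abelian free groups of finite rank have exponential automorphic growth.
5. Thompson's groups $T$ and $V$ have exponential automorphic growth.

Our main concern is (5). For $T$, the proof in [EEL] uses Brin's theorem that $\operatorname{Out}(T)$ is finite [Br]. For $V$, it uses the transducer description of $\operatorname{Aut}(V)$ [BCMNO], revealing pairs, and a theory of "decoration maps".

A simpler route for $V$ is to count orders of elements. As [EEL] observe, the proof of Theorem 6.2 of Bishop, Bodart, Issini and Perego [BBIP] gives exponentially many orders in a ball of $V$. That paper constructs torsion elements as tree diagrams, and passes from diagrams to word length by a general estimate for the word metric [BBIP, Theorem 4.1]. For $T$, it shows that the *largest* finite order in a ball is exponential [BBIP, Theorem 6.1].

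The proofs of (1) and (2) in [EEL] use centralisers of integer matrices. For (2), they also use a lengthy analysis of linear systems attached to a presentation of $G/A$. The proof of (4) uses Whitehead's algorithm. Statement (4) also follows from the generic analysis of that algorithm by Kapovich, Schupp and Shpilrain [KSS].

### What is new

We give direct proofs of the following three theorems.

**Theorem A.** *There are $a,b,c\in T$ such that, for every $n\ge0$, the words of length at most $2n+1$ in $a^{\pm1},b^{\pm1},c^{\pm1}$ represent elements of at least $2^{n/2}$ different finite orders. Hence every finitely generated group containing $T$ has exponential automorphic growth and exponential conjugacy growth. In particular, $T$ and $V$ do.*

The idea of using orders, and of enlarging a torsion element step by step, comes from [BBIP] and the remark in [EEL]. The simplification is that the steps can be taken to be
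$$f\mapsto afb^{-1}\qquad\text{and}\qquad f\mapsto bfa^{-1}.$$
The length bound is then immediate, and the orders follow from the rule for multiplying a cycle by a transposition. One argument covers both $T$ and $V$. It uses no description of automorphisms, no estimate for the word metric, and no tree or strand diagrams.

**Theorem B.** *Let $G$ have a finite-index normal subgroup $A=\mathbb Z^m$, with $m\geq1$. Let $F\le \mathrm{GL}_m(\mathbb Z)$ be the finite group induced by conjugation, and put $d=\max_{u\in A}\dim\operatorname{span}_{\mathbb R}(Fu)$.*

*(i) If $F\subseteq\{\pm I\}$, then $\alpha_G\preccurlyeq n$.*

*(ii) In all cases, $\alpha_G\succcurlyeq n^d$.*

This gives (1) and (2). It also shows that, in every positive rank, $\alpha_G$ is linear if and only if $F\subseteq\{\pm I\}$.

**Theorem C.** *Every finitely generated group that surjects onto $\mathbb Z\wr\mathbb Z$ has exponential automorphic growth.*

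This gives (4), since $\mathbb Z\wr\mathbb Z$ is 2-generated. The proof of (3) in [EEL] is already short, and we recall it in Section 5 so that all five statements are proved here. Sections 2–5 are independent of each other.

## 2. Thompson's groups: proof of Theorem A

For a finite binary word $u$, let $[u]$ be the set of infinite binary sequences beginning with $u$. The group $V$ consists of the bijections of $\{0,1\}^{\mathbb N}$ given by finitely many prefix replacements $u\xi\mapsto v\xi$. Its subgroup $T$ consists of those preserving the lexicographic cyclic order. Both groups are finitely generated [CFP]. We compose maps from right to left.

For disjoint $[u]$ and $[v]$, let $(u\;v)$ exchange the prefixes $u$ and $v$ and fix all other sequences. Put $s=(0\;\,10)$. Define $a,b,c$ by the following prefix replacements.

| prefix | $0$ | $10$ | $110$ | $111$ |
|---|---|---|---|---|
| image under $a$ | $00$ | $01$ | $10$ | $11$ |
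| image under $b$ | $0$ | $100$ | $101$ | $11$ |
| image under $c$ | $10$ | $11$ | $00$ | $01$ |

These maps lie in $T$; in fact $a,b,c^{-1}$ are the standard generators of [CFP]. Evaluating on the four prefixes gives
$$c=(0\;\,11)\,s,\qquad c^{-1}=(10\;\,11)\,s,\tag{2.1}$$
$$sa=b\,(0\;\,110)\,s,\qquad sb=a\,(10\;\,110)\,s.\tag{2.2}$$
In the first identity of (2.2), both sides send the four prefixes to $100,101,0,11$. In the second, both sides send them to $10,00,01,11$.

We use one fact about permutations.

**Insertion rule.** *Let $t$ be an involution that exchanges disjoint sets $X$ and $Y$ and fixes all other points. Let $g$ be a permutation that fixes $Y$ pointwise. Then the cycles of $tg$ are obtained from the cycles of $g$ outside $Y$ by inserting $t(x)$ just before each $x\in X$.*

Indeed, a step $z\mapsto x$ of $g$ with $x\in X$ becomes $z\mapsto t(x)\mapsto x$. The other steps outside $Y$ are unchanged.

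Say that $f\in T$ has *type* $(p,q)$ if $f$ fixes $[11]$ pointwise and every cycle of $sf$ outside $[11]$ has exactly $p$ points in $[0]$ and $q$ points in $[10]$. The identity has type $(1,1)$.

**Lemma.** *Suppose $f$ has type $(p,q)$. Then:*

*(i) $cf$ has order $2p+q$, and $c^{-1}f$ has order $p+2q$;*

*(ii) $afb^{-1}$ has type $(p,p+q)$, and $bfa^{-1}$ has type $(p+q,q)$.*

*Proof.* Put $g=sf$. This element fixes $[11]$ pointwise.

(i) By (2.1), $cf=(0\;\,11)g$ and $c^{-1}f=(10\;\,11)g$. By the insertion rule, every cycle of the first has length $(p+q)+p$, and every cycle of the second has length $(p+q)+q$.

(ii) The maps $a$ and $b$ agree on $[111]$ and send it onto $[11]$. So $afb^{-1}$ and $bfa^{-1}$ fix $[11]$ pointwise. By (2.2),
$$s\,(afb^{-1})=b\,\big((0\;\,110)g\big)\,b^{-1},\qquad s\,(bfa^{-1})=a\,\big((10\;\,110)g\big)\,a^{-1}.$$
By the insertion rule, each cycle of $(0\;\,110)g$ outside $[111]$ meets $[0],[10],[110]$ in $p,q,p$ points respectively. The map $b$ sends the first of these sets onto $[0]$, and the union of the other two onto $[10]$. This gives type $(p,p+q)$.

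For $(10\;\,110)g$ the three counts are $p,q,q$. The map $a$ sends the union of the first two sets onto $[0]$, and the third onto $[10]$. This gives type $(p+q,q)$. ∎

*Proof of Theorem A.* Start from the identity and perform $n$ steps, each either $f\mapsto afb^{-1}$ or $f\mapsto bfa^{-1}$. This gives $2^n$ words of length $2n$. Their types are distinct: the larger entry of a type identifies the last step, and subtracting the smaller entry from it recovers the previous type.

The map $(p,q)\mapsto(2p+q,\,p+2q)$ is injective, so the $2^n$ pairs
$$\big(\operatorname{ord}(cf),\ \operatorname{ord}(c^{-1}f)\big)$$
are distinct. Therefore at least $2^{n/2}$ different integers occur as their entries. This proves the first assertion.

If $G\ge T$ is finitely generated, choose a finite generating set containing $a,b,c$. Automorphisms preserve order, so $\alpha_G(2n+1)\ge2^{n/2}$. ∎

The insertion rule is the simplest case of a Kakutani tower, and the tree of types is the Calkin–Wilf tree [CW].

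## 3. Virtually abelian groups: proof of Theorem B

We write $A$ additively when computing inside it, and put $g\cdot v=gvg^{-1}$ for $g\in G$ and $v\in A$. In both parts we use the fact that passing to a subgroup of index $i$ splits each orbit of a group action into at most $i$ orbits.

*Proof of (i).* We use the classical averaging argument that underlies the transfer. Let $k=[G:A]$, choose a transversal $R$, and let $\bar g\in R$ represent $gA$. Define
$$\delta(g)=\sum_{r\in R} g\,r\,\overline{gr}^{\,-1}\in A.$$
The term $ghr\,\overline{ghr}^{\,-1}$ is the sum of $g\cdot\big(hr\,\overline{hr}^{\,-1}\big)$ and $g\,\overline{hr}\;\overline{ghr}^{\,-1}$, and $r\mapsto\overline{hr}$ permutes $R$. For $v\in A$, every term of $\delta(v)$ equals $v$. Hence
$$\delta(gh)=\delta(g)+g\cdot\delta(h),\qquad \delta(v)=kv\quad(v\in A).\tag{3.1}$$
In particular $\delta(vg)=kv+\delta(g)$, so $\delta$ is injective on each coset of $A$. Since $G$ acts by $\pm I$, (3.1) also gives $\|\delta(g)\|_\infty\le C|g|$ for some constant $C$.

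Let $\Gamma\le\mathrm{GL}_m(\mathbb Z)$ be the finite-index subgroup of matrices congruent to $I$ modulo $k$. For $M=I+kN\in\Gamma$, put
$$\phi_M(g)=\big(N\delta(g)\big)\,g.$$
The matrix $N$ commutes with $F$, so (3.1) shows that $\phi_M$ is a homomorphism. It induces $M$ on $A$ and the identity on $G/A$, so it is an automorphism. Moreover,
$$\delta(\phi_M(g))=kN\delta(g)+\delta(g)=M\delta(g).$$
Thus, if $hA=gA$ and $\delta(h)=M\delta(g)$, then $h=\phi_M(g)$. In other words, the coset $gA$ and the $\Gamma$-orbit of $\delta(g)$ determine the automorphic orbit of $g$.

If $|g|\le n$, then Euclid's algorithm shows that $\delta(g)$ is $\mathrm{GL}_m(\mathbb Z)$-equivalent to $(e,0,\dots,0)$ with $0\le e\le Cn$. Hence
$$\alpha_G(n)\le k\,[\mathrm{GL}_m(\mathbb Z):\Gamma]\,(Cn+1).\qquad∎$$

*Proof of (ii).* The group $\operatorname{Aut}(G)$ acts on the finite set $\operatorname{Hom}(G,G/A)$. Let $\Omega$ be the stabiliser of the quotient map. It has finite index, so it suffices to count $\Omega$-orbits. Each $\phi\in\Omega$ preserves every coset of $A$, so $\phi|_A$ commutes with $F$.

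Choose $u\in A$ and $f_1,\dots,f_d\in F$ such that $f_1u,\dots,f_du$ is a basis of $W=\operatorname{span}_{\mathbb R}(Fu)$. The space $W$ is $F$-invariant, and $\Lambda=A\cap W$ is a lattice of rank $d$ in it. Identify $(W,\Lambda)$ with $(\mathbb R^d,\mathbb Z^d)$.

For $v\in W$, let $B(v)$ be the matrix with columns $f_1v,\dots,f_dv$. Then $B(u)$ is invertible. By continuity, there is an open ball $U\subset W$ about $u$ such that, for all $v,v'\in U$:

- $B(v)$ is invertible;
- every entry of $B(v')B(v)^{-1}-I$ has absolute value less than $1$.

Since $B$ is linear, the same holds for $v,v'\in nU$, for every $n\ge1$.

Suppose that $v,v'\in\Lambda\cap nU$ and $\phi(v)=v'$ for some $\phi\in\Omega$. Then $\phi(f_iv)=f_iv'$ for all $i$. So the linear extension of $\phi|_A$ preserves $W$, hence also $\Lambda$, and acts there by $B(v')B(v)^{-1}$. This matrix has integer entries, so it equals $I$. Thus $v=v'$.

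The points of $\Lambda\cap nU$ therefore lie in distinct $\Omega$-orbits. Each has word length $O(n)$ in $G$, and for large $n$ their number is at least a positive constant times $n^d$. ∎

**Deduction of (2).** If $m=0$, then $G$ is finite. Suppose $m\ge1$, so that $d\ge1$. We have $d=1$ exactly when every nonzero vector of $A$ is an eigenvector of every element of $F$, that is, when $F\subseteq\{\pm I\}$. By Theorem B, $\alpha_G$ is linear in this case and at least quadratic otherwise. For $m=1$ the first case always holds. For $m=2$ the volume growth of $G$ is quadratic, which gives the remaining upper bound. ∎

**Deduction of (1).** Take $G=D_\infty^{\,j-1}\times\mathbb Z^{m-j+1}$, where $D_\infty$ is the infinite dihedral group. Here $F$ changes the signs of the first $j-1$ coordinates of $\mathbb Z^m$ independently. The vector $u=(1,\dots,1)$ shows that $d\ge j$, so $\alpha_G\succcurlyeq n^j$.

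For elements of length at most $n$, the component in $D_\infty^{\,j-1}$ takes $O(n^{j-1})$ values. By Euclid's algorithm, the other component lies in one of $O(n)$ orbits of $\mathrm{GL}_{m-j+1}(\mathbb Z)\le\operatorname{Aut}(G)$. So $\alpha_G\sim n^j$. ∎

In particular, $D_\infty\times\mathbb Z$ has quadratic automorphic growth, while its index-two subgroup $\mathbb Z^2$ has linear automorphic growth. This recovers the result of [EEL] that automorphic growth is not a commensurability invariant.

## 4. Free groups: proof of Theorem C

The argument is an elementary form of the idea behind the Alexander polynomial and the Magnus embedding.

Let $L=\mathbb Z[t^{\pm1}]$. View $\mathbb Z\wr\mathbb Z$ as the group of maps $\xi\mapsto t^k\xi+u$ of $L$, where $k\in\mathbb Z$ and $u\in L$. Let $\pi:G\to\mathbb Z\wr\mathbb Z$ be surjective. Choose $x,y\in G$ mapping to $\xi\mapsto t\xi$ and $\xi\mapsto\xi+1$, and include them in the generating set. Put $z=xyx^{-1}y^{-1}$.

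Fix $n\ge1$. Consider the $2^{n-1}$ polynomials $P=\sum_{i=0}^ne_it^i$ with $e_i\in\{0,1\}$ and $e_0=e_n=1$. To each associate the element
$$w_P=\prod_{i=0}^n x^iz^{e_i}x^{-i}=z^{e_0}xz^{e_1}x\cdots xz^{e_n}x^{-n},$$
which has length at most $6n+4$.

Let $\psi:G\to\mathbb Z\wr\mathbb Z$ be any homomorphism. Say it sends $x$ to $\xi\mapsto t^k\xi+u$ and $y$ to $\xi\mapsto t^l\xi+v$. Then $\psi(z)$ is translation by
$$(t^k-1)v-(t^l-1)u=(t-1)h$$
for some $h\in L$. Hence $\psi(w_P)$ is translation by $(t-1)\,h\,P(t^k)$. For $\psi=\pi$ we have $k=1$ and $h=1$.

Now suppose that $\phi(w_P)=w_Q$ for some $\phi\in\operatorname{Aut}(G)$. Taking $\psi=\pi\phi$ and cancelling $t-1$ gives
$$Q(t)=h(t)\,P(t^k)$$
for some $h\in L$ and $k\in\mathbb Z$. We cannot have $k=0$, because $P(1)\ge2$ does not divide the constant coefficient of $Q$.

The difference between the highest and lowest exponents is additive under multiplication. It equals $n$ for $Q$ and $|k|n$ for $P(t^k)$. So $k=\pm1$ and $h$ is a monomial. Comparing lowest terms gives $Q=P$ or $Q=t^nP(t^{-1})$.

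Thus each orbit contains $w_P$ for at most two polynomials $P$, and $\alpha_G(6n+4)\ge2^{n-2}$. ∎

## 5. The Heisenberg group

This is the argument of [EEL], condensed. Let $H=\langle x,y\rangle$ be the free nilpotent group of rank two and class two, and put $z=[x,y]$.

The commutator subgroup $\langle z\rangle\cong\mathbb Z$ is characteristic, so the nonnegative powers of $z$ lie in distinct orbits. For $0\le q,r<n$, the element $z^{qn+r}=[x^n,y^q][x^r,y]$ has length at most $6n$. Hence $\alpha_H(6n)\ge n^2$.

Conversely, collecting letters writes any element of length at most $n$ as $x^iy^jz^l$ with $|i|,|j|\le n$ and $|l|\le n^2$. At most $2n^2+1$ of these have $i=j=0$. For the others, Nielsen moves on $x,y$ are automorphisms of $H$ that perform Euclid's algorithm on $(i,j)$. They take the element to some $x^ez^{l'}$ with $1\le e\le n$. Conjugation by powers of $y$ then reduces $l'$ modulo $e$. Hence $\alpha_H(n)\le3n^2+1$, which proves (3). ∎
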